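\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf Universality of the Gauged WZNW Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every gauged two-dimensional sigma model with Wess-Zumino term,
closed target $M$ and compact connected gauge group $G$ is the restriction of a
$K/K$ WZNW model to an equivariantly embedded copy of $M$ in $K$, where $K$ is a
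product of special unitary groups. Metric, 3-form and gauge couplings are
reproduced exactly. For a Riemannian target with rational equivariant flux one
factor $SU(N)$ suffices, if its kinetic coupling is left free. Thus the universal
Dirac sigma model of Kotov, Salnikov and Strobl, which depends on $M$, its metric
and its 3-form, can be replaced by one fixed family of models. For arbitrary
targets and Lie algebras, we obtain every gauging from a twisted Poisson structure
in $\dim\g$ additional dimensions, a number that is optimal for semisimple $\g$.
Enlarging the target cannot be avoided: for every $G$ of rank at least two there
is a gaugeable model none of whose gaugings takes values in a Dirac structure on
$M$. This answers a question of these authors in the negative.
\end{abstract}

\section{Introduction}
The Dirac sigma model (DSM) \cite{DSM} associates a two-dimensional gauge theory
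to a manifold with a metric, a closed 3-form and a Dirac structure. One of its
basic examples is the $K/K$ Wess-Zumino-Novikov-Witten (WZNW) model, in which the
conjugation action of a Lie group $K$ on itself is gauged. This example looks very
special. We will see, however, that it contains \emph{all} standard gauged sigma
models with compact target and compact gauge group.

Consider a sigma model with target $(M,g,H)$ and a Lie algebra $\g$ acting by
Killing vector fields $v_\xi$. A gauging of the Wess-Zumino term amounts to a
choice of 1-forms $\alpha_\xi$ which extend $H$ to an equivariantly closed form
\cite{Hull,Stanciu}. Kotov, Salnikov and Strobl \cite{KSS} showed that the gauged
action is then a pullback of the DSM functional,
\be \label{central}
S_{gauged}[a] = S_{DSM}[\mu\circ a]\, ,
\ee
along the map $\mu\colon M\times\g\to\TT M\equiv TM\oplus T^*M$,
$\xi\mapsto(v_\xi,\alpha_\xi)$. This was extended to gaugings along singular
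foliations by Chatzistavrakidis, Deser, Jonke and Strobl \cite{CDJS}; for further
developments cf.~\cite{SeveraStrobl,Suszek}.

The universality established in \cite{KSS,CDJS} is limited in two ways. First,
the functional on the right-hand side of \eqref{central} is independent of the
symmetry, but it is built from $M$, $g$ and $H$. Each background thus has a
universal model of its own. Second, the image of $\mu$ is only known to generate
an isotropic and involutive sheaf. Whether it lies in an actual Dirac structure
is posed as an open question in Appendix A of \cite{KSS}.

Both limitations disappear once $\mu$ is allowed to cover an embedding of $M$
into a larger target. In its simplest case, our main result reads as follows. Let
a compact connected group $G$ act on a closed Riemannian manifold $M$, and let the
equivariant class of $H+\alpha$ be a real multiple of a rational class. Then there
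are a faithful representation $\pi\colon G\to SU(N)$, constants
$\kappa,\lambda>0$, and an embedding $u\colon M\to SU(N)$, which turns the
$G$-action into conjugation, such that
\be \label{preview}
g=\lambda\tr(\md u^\dagger\,\md u)\, ,\quad
H=\frac{\kappa}{6}\tr(u^{-1}\md u)^3\, ,\quad
\alpha_\xi=-\frac{\kappa}{2}\tr\!\big(\pi(\xi)(u^{-1}\md u+\md u\,u^{-1})\big)\, .
\ee
Equation \eqref{central} then holds with the $SU(N)/SU(N)$ model on its right-hand
side. The Dirac structure is always the Cartan-Dirac structure, and all that the
universal functional retains of the original theory are the three numbers $N$,
$\kappa$ and $\lambda$. Theorem 1 below also covers arbitrary real classes and
metrics of any signature.

This is a statement of the same kind as the theorems of Nash for metrics, of
Narasimhan and Ramanan for connections \cite{NR}, and of Tischler for closed
2-forms \cite{Tischler}. The closest results on 3-forms that we know of involve
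neither a group action nor a metric. L\^e \cite{Le} constructed universal spaces
for closed integral forms of higher degree. Tradler, Wilson and Zeinalian
\cite{TWZ}, following Simons and Sullivan \cite{SiSu}, proved that every exact odd
form is the odd Chern form of a map into a unitary group. From \cite{TWZ} we take
the strategy of treating cohomology classes and exact forms separately, and of
producing large forms from small ones by block sums. Their proof decomposes a form
into coordinate monomials, which does not respect a group action, so that a
different construction is needed here.

The paper is organized as follows. Section 2 fixes the setting. In section 3 we
obtain the Wess-Zumino term and its gauging from unitary groups, and in section 4
we include the metric and prove the main theorem. Section 5 drops all compactness
assumptions and shows that $\dim\g$ additional dimensions always suffice. Section
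6 contains our conclusions. In Appendix A we answer the question of \cite{KSS}.

\section{Gauged Actions and Their Dirac Realizations}
For a closed 3-form $H$ on $M$, the bundle $\TT M$ carries the projection
$\rho\colon\TT M\to TM$, an inner product and a bracket:
\begin{align}
\langle(v,\alpha),(w,\beta)\rangle&=\iota_v\beta+\iota_w\alpha\, ,\label{inner}\\
[(v,\alpha),(w,\beta)]&=([v,w],\,\CL_v\beta-\iota_w\md\alpha+\iota_w\iota_vH)\, .
\label{bracket}
\end{align}
Following \cite{KSS}, we call an isotropic and involutive subbundle
$D\subset\TT M$ a \emph{small Dirac structure}, and a \emph{(full) Dirac
structure} if its rank is $\dim M$. A vector bundle morphism $T\Sigma\to\TT M$
consists of a map $X\colon\Sigma\to M$ from the worldsheet and of 1-forms $V^i$
and $A_i$. On these fields one defines
\be \label{DSM}
S_{DSM}=\int_\Sigma\Big(\tfrac12 g_{ij}\,(\md X^i-V^i)\wedge*(\md X^j-V^j)
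+A_i\wedge\md X^i-\tfrac12A_i\wedge V^i\Big)+\int_{\tilde\Sigma}\tilde X^*H\, ,
\ee
where $\partial\tilde\Sigma=\Sigma$ and $\tilde X$ extends $X$. The Dirac sigma
model of $D$ results from restricting $V\oplus A$ to take values in $D$.

Let $\xi\mapsto v_\xi$ be a homomorphism from $\g$ to the Killing vector fields
of $g$. By a \emph{gauging} we mean a linear map
$\alpha\colon\g\to\Omega^1(M)$ with
\be \label{gauging}
\iota_{v_\xi}H=\md\alpha_\xi\, ,\qquad \iota_{v_\xi}\alpha_\xi=0\, ,\qquad
\CL_{v_\xi}\alpha_\zeta=\alpha_{[\xi,\zeta]}\, .
\ee
The sections $\psi_\xi=(v_\xi,\alpha_\xi)$ then satisfy
\be \label{psi}
[\psi_\xi,\,\cdot\,]=\CL_{v_\xi}\, ,\qquad
\langle\psi_\xi,\psi_\zeta\rangle=0\, ,\qquad
[\psi_\xi,\psi_\zeta]=\psi_{[\xi,\zeta]}\, .
\ee
The fields of the gauged model are $X$ and a $\g$-valued 1-form $A^be_b$. They
combine into a vector bundle morphism $a\colon T\Sigma\to E$, where
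$E=M\times\g$ is the action Lie algebroid. The functional $S_{gauged}[a]$ is
\eqref{DSM} evaluated on $V=v_bA^b$ and $A=\alpha_bA^b$ \cite{Hull,KSS}.

\head{Definition} A \emph{Dirac realization} of a gauged model consists of a
manifold $P$ with a metric $g_P$, a closed 3-form $H_P$ and a full Dirac structure
$D\subset\TT P$, together with a Lie algebroid morphism $\mu\colon E\to D$,
$e\mapsto(u_*v_e,\nu_e)$, over an embedding $u\colon M\to P$, such that
\be \label{real}
u^*g_P=g\, ,\qquad u^*H_P=H\, ,\qquad u^*\nu_e=\alpha_e\, .
\ee

For any realization, Equation \eqref{central} holds with the DSM of $D$ on its
right-hand side. Indeed, the fields corresponding to $\mu\circ a$ are $u\circ X$,
$u_*V$ and $\nu_bA^b$. In \eqref{DSM}, the tensors $g_P$, $H_P$ and $\nu_b$ are
therefore evaluated only on vectors tangent to $u(M)$, and \eqref{real} identifies
the two integrands term by term. The situation considered in the main text of
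\cite{KSS} is $P=M$ and $u=\mathrm{id}$.

\section{Wess-Zumino Terms from Unitary Groups}
In this section and the next, $G$ is a compact connected Lie group, $M$ is a
closed $G$-manifold, and $v_\xi(x)=\frac{\md}{\md t}|_{t=0}\exp(-t\xi)\cdot x$.
The conditions \eqref{gauging} say that $\widehat H=H+\alpha$ is a cocycle in the
Cartan complex, whose differential is $\md_G=\md-\iota_{v_\xi}$ and whose
cohomology is $H_G^\bullet(M,\R)$. The coboundaries of degree three are
\be
\md_G(B+f)=\md B+(\md f_\xi-\iota_{v_\xi}B)\, ,
\ee
with $B$ an invariant 2-form and $f\colon M\to\g^*$ an equivariant map.

By a \emph{unitary map} we mean a finite-dimensional unitary representation
$\pi\colon G\to U(W)$ together with a smooth map $u\colon M\to U(W)$ such that
$u(h\cdot x)=\pi(h)u(x)\pi(h)^{-1}$. We call it \emph{special} if both $\pi$ and
$u$ take values in $SU(W)$. In matrix expressions we write $\xi$ for $\pi(\xi)$,
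so that $\iota_{v_\xi}\md u=u\xi-\xi u$. With $\theta_u=u^{-1}\md u$ and
$\bar\theta_u=\md u\,u^{-1}$, we set
\be \label{omega}
\omega(u)=\tfrac16\tr\theta_u^3-\tfrac12\tr\!\big(\xi(\theta_u+\bar\theta_u)\big)\, ,
\qquad \gamma(u)=\tr(\md u^\dagger\,\md u)\, .
\ee
These are the pullbacks of the equivariant Cartan 3-form and of the bi-invariant
metric. That $\md_G\omega(u)=0$ follows from $\md\theta_u=-\theta_u^2$,
$\md\bar\theta_u=\bar\theta_u^2$ and
\be \label{contr}
\iota_{v_\xi}\theta_u=\xi-u^{-1}\xi u\, ,\qquad
\iota_{v_\xi}\bar\theta_u=u\xi u^{-1}-\xi\, .
\ee
Both $\omega$ and $\gamma$ are additive under block sums, while
\be \label{inverse}
\omega(u^{-1})=-\omega(u)\, ,\qquad\gamma(u^{-1})=\gamma(u)\, .
\ee
Hence the set $\CR$ of all cocycles of the form $\omega(u)$ is an additive group.
Each of its elements comes from a special unitary map, since the replacement
\be \label{special}
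W\ \to\ W\oplus(\det W)^*\oplus\CC\, ,\qquad u\ \to\ u\oplus1\oplus(\det u)^{-1}\, ,
\ee
with $G$ acting trivially on $\CC$, does not change $\omega(u)$.

We will also need the Polyakov-Wiegmann identity \cite{PW} in its equivariant
form (cf.~\cite{AMM}). For two unitary maps $u$ and $w$ on the same
representation,
\be \label{PW}
\omega(uw)=\omega(u)+\omega(w)-\tfrac12\,\md_G\tr(\theta_u\wedge\bar\theta_w)\, .
\ee
Let us check this in our conventions. The 3-form part follows from
$\theta_{uw}=w^{-1}(\theta_u+\bar\theta_w)w$ and
$\md\tr(\theta_u\bar\theta_w)=-\tr(\theta_u^2\bar\theta_w)-\tr(\theta_u\bar\theta_w^2)$.
The 1-form part of $\omega(uw)-\omega(u)-\omega(w)$ is
$-\frac12\tr\big((w\xi w^{-1}-\xi)\theta_u+(u^{-1}\xi u-\xi)\bar\theta_w\big)$,
which equals $\frac12\iota_{v_\xi}\tr(\theta_u\wedge\bar\theta_w)$ by
\eqref{contr}.

Finally, we recall the equivariant Nash theorem of Moore and Schlafly \cite{MS}:
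a closed Riemannian manifold with an isometric action of a compact Lie group has
an equivariant isometric embedding into a finite-dimensional orthogonal
representation. The next lemma uses only the existence of an equivariant
embedding. It is the central step of the paper.

\head{Lemma 1} \emph{Every coboundary $\md_G(B+f)$ belongs to $\CR$.}

\head{Proof} We first take $f=0$. Embed $M$ equivariantly into an orthogonal
representation, append a constant coordinate $1$, and project radially. This gives
an equivariant embedding $q$ of $M$ into the unit sphere of an orthogonal
representation $U$. For a tangent vector $Y$ of $M$ we write $q_Y=\md q(Y)$, so
that $q^Tq_Y=0$.

For a positive integer $n$, let $J(x)$ be the skew-symmetric endomorphism of $U$
which vanishes on the orthogonal complement of $\md q(T_xM)$ and satisfies
\be \label{J}
4n\;q_Y^T\,J\,q_Z=B(Y,Z)\qquad\text{for all }Y,Z\in T_xM\, .
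\ee
The map $J$ is smooth and equivariant, and $Jq=0$. Since $M$ is compact, we can
choose $n$ so large that the operator norm of $J$ is everywhere less than one.
Now set
\be
u=J+\sqrt{1+J^2}\, ,\qquad s=1-2\,qq^T\, .
\ee
The square root is symmetric and commutes with $J$. Therefore
\be
u^Tu=1\, ,\qquad u-u^T=2J\, ,\qquad uq=q\, .
\ee
Both $u$ and $s$ are thus unitary maps on $U\otimes\CC$. Since $s=s^{-1}$,
Equation \eqref{inverse} gives $\omega(s)=0$.

We compute the last term of \eqref{PW} for this pair. One has
$\bar\theta_s=2(\md q\,q^T-q\,\md q^T)$, and differentiating $uq=q$ yields
$\theta_uq=(u^T-1)\md q$. As $\theta_u$ is skew-symmetric,
\be
\tr\big(\theta_u(Y)\,\bar\theta_s(Z)\big)=-4\,q_Z^T\,\theta_u(Y)\,q
=-4\,q_Y^T(u-1)\,q_Z\, .
\ee
Subtracting the same expression with $Y$ and $Z$ exchanged, we find
\be
-\tfrac12\tr(\theta_u\wedge\bar\theta_s)(Y,Z)=2\,q_Y^T(u-u^T)q_Z=\tfrac1nB(Y,Z)\, .
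\ee
So \eqref{PW} becomes $\md_GB=n\big(\omega(us)-\omega(u)\big)$, which lies in
$\CR$.

It remains to treat $f$. Choose a faithful unitary representation $\pi$. Then
$-\tr(\xi\zeta)$ is an invariant inner product on $\g$, and there is a unique
equivariant map $F\colon M\to\pi(\g)$ with $-\tr(\xi F)=f_\xi$. Regard $e^{tF}$ as
a unitary map on $[0,1]\times M$. From
$\CL_{\partial_t}=\md_G\iota_{\partial_t}+\iota_{\partial_t}\md_G$ we obtain
\be
\omega(e^F)=\md_G\int_0^1\iota_{\partial_t}\omega(e^{tF})\,\md t=\md_G(B'+f)\, ,
\ee
with some invariant 2-form $B'$. Here we used that
$\iota_{\partial_t}\theta=\iota_{\partial_t}\bar\theta=F$. (This is the usual
primitive of the Cartan form in exponential coordinates, cf.~\cite{AMM}.) By the
first part, $\md_GB'\in\CR$, and so $\md_Gf\in\CR$. \eop

Whether a cocycle lies in $\CR$ thus depends only on its cohomology class. We
call a class \emph{rational} if it lies in $H^3_G(M,\Q)\subset H^3_G(M,\R)$.

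\head{Lemma 2} \emph{For every unitary map $u$, the class $[\omega(u)]/4\pi^2$
is rational. Conversely, for every rational class $c$ there are a unitary map $u$
and a positive integer $n$ with $[\omega(u)]=4\pi^2n\,c$.}

\head{Proof} Let $K=SU(N)$, $N\geq2$, act on itself by conjugation. The
cohomology of $K$ vanishes in degrees one and two, and that of $BK$ in degrees one
to three. By the Serre spectral sequence, the restriction $H^3_K(K)\to H^3(K)$ is
injective, over $\Q$ as well as over $\R$. It maps
$z=[\omega(\mathrm{id})]/4\pi^2$ to the class of $\tr\theta^3/24\pi^2$, which is
an integral generator. So the restriction is an isomorphism and
$H^3_K(K,\Q)=\Q z$. Together with \eqref{special}, this proves the first claim.

For the converse, let $E_lG$ be the $l$-fold join of $G$ and
$M_l=E_lG\times_GM$. Since $E_lG$ is $(l-2)$-connected, we may identify
$H^3(M_l)$ with $H^3_G(M)$ for $l\geq5$. We use three known facts.
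\begin{itemize}
\item[(i)] Every element of $K^1_G(M)$ is represented by an automorphism of a
trivial $G$-bundle $M\times W$ \cite{Segal}. After smoothing and polar
decomposition, it is thus represented by a unitary map $u$. We write $[u]_l$ for
its image in $K^1(M_l)$.
\item[(ii)] For a closed $G$-manifold, $K_G^\bullet(M)$ is finitely generated over
the representation ring \cite{Segal}. By the Atiyah-Segal theorem
\cite[Theorem 2.1]{AS}, the maps $K_G^\bullet(M)/I^lK_G^\bullet(M)\to
K^\bullet(M_l)$, with $I$ the augmentation ideal, then form an isomorphism of
pro-rings. In particular, there is an $m\geq5$ such that the image of
$K^1(M_m)\to K^1(M_5)$ lies in the image of $K^1_G(M)$.
\item[(iii)] The Chern character $K^1(M_m)\otimes\Q\to H^{odd}(M_m,\Q)$ is an
isomorphism.
\end{itemize}
We may assume $c\neq0$. By (iii), some element of $K^1(M_m)$ has Chern character
$n_0c$, with $n_0$ a positive integer. By (i) and (ii), its restriction to $M_5$
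has the form $[u]_5$. So $\ch_3[u]_5=n_0c$, where $\ch_3$ denotes the component in
$H^3$. The replacement \eqref{special} changes $[u]_5$ by a class pulled back from
the circle and hence does not affect $\ch_3$. We may therefore assume that $u$ is
special.

Now $[u]_5$ is the pullback of the tautological class under the map
$M_5\to E_5K\times_KK$ induced by $\pi$ and $u$. By the first paragraph, $\ch_3$ of
the tautological class equals $tz$ for some $t\in\Q$. Hence
$n_0c=t\,[\omega(u)]/4\pi^2$, and $t\neq0$ because $c\neq0$. Clearing the
denominator of $t$ and using that $\CR$ is a group, we obtain the claim. \eop

\section{The Kinetic Term and the Universal Model}
Equation \eqref{inverse} shows that a block $w\oplus w^{-1}$ contributes to the
metric, but neither to the Wess-Zumino term nor to its gauging. Such blocks can
produce any invariant Riemannian metric.

\head{Lemma 3} \emph{For every invariant Riemannian metric $g'$ on $M$ there is a
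special unitary map $w$ which is an embedding and satisfies $\gamma(w)=g'$ and
$\omega(w)=0$.}

\head{Proof} Let $y_0$ be an equivariant isometric embedding of $(M,g')$ into an
orthogonal representation \cite{MS}. Put $y=(y_0,1)/\sqrt{2m}$, with an integer
$m$ so large that $\tau=|y|<2$ on $M$. Let $q=y/\tau$ and $\Pi=qq^T$, and define
\be
w_0=e^{i\varphi\Pi}\oplus e^{i\chi}\, ,\qquad
\varphi=2\arcsin\frac{\tau}{\sqrt8}\, ,\qquad
\chi=\int_0^\tau\sqrt{1-\frac{4}{8-t^2}}\;\md t\, ,
\ee
where $G$ acts trivially on the last summand. Since $0<\tau<2$, this is a smooth
unitary map. From $e^{i\varphi\Pi}=1+(e^{i\varphi}-1)\Pi$, $\tr(\Pi\,\md\Pi)=0$
and $\tr(\md\Pi\,\md\Pi)=2|\md q|^2$, we get
\be
\gamma(w_0)=\md\varphi^2+\md\chi^2+8\sin^2\!\frac{\varphi}{2}\,|\md q|^2
=\md\tau^2+\tau^2|\md q|^2=|\md y|^2=\frac{g'}{2m}\, .
\ee
In particular, $w_0$ is an immersion. It is also injective: since
$0<\varphi<\pi/2$, it determines $\tau$ and $\pm q$, and the sign is fixed by the
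positivity of the last coordinate of $q$. The block sum $w$ of $m$ copies of
$w_0\oplus w_0^{-1}$ has the required properties. Its representation has
determinant one because it is real and $G$ is connected. \eop

We now describe the universal model. Let $K$ be a product of copies of $SU(N)$,
acting on itself by conjugation, with projections $\mathrm{pr}_j$ to the factors.
For nonzero real numbers $\kappa_j$ and $\lambda_j$, put
\be \label{Kdata}
H_K+\alpha^K=\sum_j\kappa_j\,\omega(\mathrm{pr}_j)\, ,\qquad
g_K=\sum_j\lambda_j\,\gamma(\mathrm{pr}_j)\, .
\ee
For $0\neq\zeta\in\mathfrak k$, the section $(v_\zeta,\alpha^K_\zeta)$ vanishes
nowhere. Indeed, a zero of $v_\zeta$ commutes with $\zeta$, and there
$\alpha^K_\zeta=-\sum_j\kappa_j\tr(\zeta_j\theta_{\mathrm{pr}_j})\neq0$. By
\eqref{psi}, these sections span a full Dirac structure $D_K$, isomorphic to the
action Lie algebroid $K\times\mathfrak k$. This is the Cartan-Dirac structure
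\cite{SW}, and its DSM is the $K/K$ WZNW model \cite{DSM}. The levels are
$k_j=2\pi\kappa_j$, and the conformal values of the kinetic couplings are
$\lambda_j=\kappa_j/2$. We keep the name for other values of the $\lambda_j$.

\head{Theorem 1} \emph{Let a compact connected Lie group $G$ act on a closed
manifold $M$, preserving a metric $g$, and let $\widehat H=H+\alpha$ be a gauging.
Let $r\geq1$ be such that $[\widehat H]$ is a real linear combination of $r$
rational classes. Then there are $\kappa_1,\dots,\kappa_r>0$ such that in each of
the following two cases the gauged model has, for some $N$, a Dirac realization in
$(K,g_K,H_K,D_K)$:
\begin{itemize}
\item[(a)] $g$ is Riemannian, $K=SU(N)^r$, and $\lambda_1=\dots=\lambda_r=\lambda$
is any sufficiently small positive number.
\item[(b)] $g$ has any signature, $K=SU(N)^{r+1}$ with $\kappa_0=-\kappa_1$ for the
additional factor, and all couplings are conformal, $\lambda_j=\kappa_j/2$.
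\end{itemize}
The realization is $\mu(x,\xi)=(u(x),\pi(\xi))\in K\times\mathfrak k\cong D_K$,
where $\pi\colon G\to K$ is an injective homomorphism and $u\colon M\to K$ is an
equivariant embedding. In particular,
\be \label{main}
S_{gauged}[X,\,A^be_b]=S_{K/K}[\,u\circ X,\,A^b\pi(e_b)\,]\, .
\ee}

\head{Proof} By Lemma 2, $[\widehat H]=\sum_{j=1}^r\kappa_j[\omega(u_j)]$ for some
unitary maps $u_j$ and real numbers $\kappa_j$. We can make all $\kappa_j$
positive, replacing $u_j$ by $u_j^{-1}$ or by the constant map $1$ where
necessary. The form $\kappa_1^{-1}\big(\widehat H-\sum_j\kappa_j\omega(u_j)\big)$
is a coboundary, so by Lemma 1 it can be absorbed into an additional block of
$u_1$. Then
\be \label{exact}
\widehat H=\sum_{j=1}^r\kappa_j\,\omega(u_j)
\ee
holds at the level of forms. We add to $u_1$ the constant map $1$ on a faithful
representation, and we make all $u_j$ special by \eqref{special}. Neither step
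affects \eqref{exact}.

In case (a), the tensor $g'=\lambda^{-1}g-\sum_j\gamma(u_j)$ is an invariant
Riemannian metric for all small $\lambda>0$, by compactness of $M$. We replace
$u_1$ by $u_1\oplus w$, with $w$ from Lemma 3. This preserves \eqref{exact} and
gives $g=\lambda\sum_j\gamma(u_j)$.

In case (b), we choose an invariant Riemannian metric $g_0$ so large that
\be
g'=g_0+\frac{1}{\kappa_1}\Big(2g-\sum_{j=1}^r\kappa_j\gamma(u_j)\Big)
\ee
is positive definite. Lemma 3 provides $u_0$ and $w$ with $\gamma(u_0)=g_0$,
$\gamma(w)=g'$ and $\omega(u_0)=\omega(w)=0$. After replacing $u_1$ by
$u_1\oplus w$, we have $g=\frac12\sum_{j=0}^r\kappa_j\gamma(u_j)$ and
$\widehat H=\sum_{j=0}^r\kappa_j\omega(u_j)$.

In both cases we bring all $u_j$ to a common size $N$ by adding trivial blocks,
and combine them into $u\colon M\to K$ and $\pi\colon G\to K$. The map $u$ is an
embedding because $w$ is. Being equivariant, it defines together with $\pi$ a
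morphism of action Lie algebroids. In view of \eqref{Kdata}, the identities just
obtained are the conditions \eqref{real}. \eop

Some remarks are in order. Since $H^3_G(M,\R)$ is finite-dimensional and spanned by
rational classes, a number $r$ as in the theorem always exists. If $r$ is chosen
minimal, the number of factors in (a) cannot be lowered, by the first claim of
Lemma 2. If $[\widehat H]/2\pi$ is an integral class, the natural quantization
condition for the gauged theory (cf.~\cite{GSW}), then $r=1$, and the proof gives
the level $k=1/n$ with $n$ as in Lemma 2. A multiple of the action is then a
restriction of the $SU(N)/SU(N)$ model at level one.

Conversely, any equivariant map $u\colon M\to K$ with $u^*H_K=H$ provides the
gauging $u^*\alpha^K$. We thus obtain a criterion for the absence of obstructions.

\head{Corollary} \emph{An isometric action of a compact connected group on a closed
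target $(M,g,H)$ can be gauged if and only if the target embeds equivariantly into
some $(K,g_K,H_K)$ as in \eqref{Kdata}, with $G$ acting by conjugation, such that
$g$ and $H$ are the induced tensors.}
\medskip

The gauge transformations are simple in this picture. For any
$h\colon\Sigma\to G$, homotopically trivial or not, $u\circ X$ is conjugated by
$\pi\circ h$, and $A^b\pi(e_b)$ transforms as a $K$-connection. The gauge
symmetries of the original model are therefore restrictions of those of the $K/K$
model. For example, every anomaly-free asymmetric gauging of a WZNW model on a
compact group, by a compact connected subgroup, is a restriction of a vector
gauging on a larger group.

\section{General Lie Algebras and Twisted Poisson Structures}
We now drop the compactness of both $M$ and $G$. The argument applies to any Lie
algebroid $E\to M$, with anchor $e\mapsto v_e$, and any bundle map
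$e\mapsto\psi_e=(v_e,\alpha_e)\in\TT M$ such that
\be \label{IM}
\langle\psi_e,\psi_{e'}\rangle=0\, ,\qquad[\psi_e,\psi_{e'}]=\psi_{[e,e']}
\qquad\text{for all }e,e'\in\Gamma(E)\, .
\ee
The functional $S_{gauged}$ and its Dirac realizations are defined as in section
2. This covers all gaugings of Lie algebras, and also those gaugings of
\cite{CDJS} which come from a Lie algebroid and a bracket-preserving map.

Maps satisfying \eqref{IM} are known as twisted IM forms, and their image is a
Dirac structure if it has rank $\dim M$ everywhere \cite{BC}. We make no
assumption on the rank. The construction is in the spirit of the coisotropic
embeddings of \cite{CZ}, which start from a Dirac structure on $M$.

\head{Theorem 2} \emph{Every model satisfying \eqref{IM} has a Dirac realization
over the zero section of $P=E^*$, in which $\mu$ is injective and $D$ is the graph
of a twisted Poisson bivector. For $E=M\times\g$ one thus has
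$\dim P=\dim M+\dim\g$. For every semisimple $\g$ there is a gauging which has no
Dirac realization of smaller dimension.}

\head{Proof} We pull back all forms from $M$ to $P$ without changing the
notation, set $H_P=H$, and extend $g$ to $P$ by means of a connection and a fibre
metric. A section $e$ of $E$ defines a fibrewise linear function $p_e$ on $P$.
Recall the linear Poisson structure of $E^*$ \cite{Courant},
\be
\{p_e,p_{e'}\}=p_{[e,e']}\, ,\qquad\{p_e,f\}=v_ef\, ,\qquad\{f,f'\}=0\, ,
\ee
where $f,f'\in C^\infty(M)$. For a fibrewise affine function $F=p_e+f$, the vector
field $Z_F=\{F,\cdot\}$ projects to $v_e$. We put
\be
\Psi_F=(Z_F,\ \md F+\alpha_e)\in\Gamma(\TT P)\, .
\ee
For $F'=p_{e'}+f'$, the function $\{F,F'\}$ is affine with linear part
$p_{[e,e']}$. Equation \eqref{IM} then gives
\begin{align}
\langle\Psi_F,\Psi_{F'}\rangle&=\{F,F'\}+\{F',F\}+\langle\psi_e,\psi_{e'}\rangle=0\, ,\\
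[\Psi_F,\Psi_{F'}]&=\big(Z_{\{F,F'\}},\ \md\{F,F'\}+\CL_{v_e}\alpha_{e'}
-\iota_{v_{e'}}\md\alpha_e+\iota_{v_{e'}}\iota_{v_e}H\big)=\Psi_{\{F,F'\}}\, .
\label{PsiPsi}
\end{align}
The 1-form parts of the $\Psi_F$ span $T^*P$ at each point: the $\md f$ span the
covectors of the base, and the $\md p_e+\alpha_e$ span a complement. An isotropic
subspace has dimension at most $\dim P$. The pointwise span $D$ of the $\Psi_F$
therefore projects isomorphically onto $T^*P$. So it is the graph of a bivector,
and it is involutive by \eqref{PsiPsi}. This means that the bivector is twisted
Poisson \cite{KS,SW}.

Along the zero section, $Z_{p_e}=v_e$ and $\md p_{fe}=f\,\md p_e$. Hence
$\mu(e)=\Psi_{p_e}|_M$ defines an injective bundle map $E\to D$ compatible with the
anchors. It relates each section $e$ to $\Psi_{p_e}$, so by \eqref{PsiPsi} it is a
Lie algebroid morphism. Since $p_e$ vanishes on $M$, the conditions \eqref{real}
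hold.

For the last claim, take $M=\g^*\times\R$ with coordinates $(p,t)$, with $H=0$ and
the metric given by the Killing form and $\md t^2$. Let $\g$ act by
$v_\xi p_\zeta=p_{[\xi,\zeta]}$ and $v_\xi t=0$. Then
\be
\alpha_\xi=\md(t\,p_\xi)
\ee
satisfies \eqref{gauging}. Consider any realization. At the origin $o$, all
$v_\xi$ and $\alpha_\xi$ vanish, so $\mu$ maps the fibre $\g$ over $o$ into the
conormal space of $u(M)$ at $u(o)$. It suffices to show that this map is injective.
Its kernel $\mathfrak a$ is an ideal, since a Lie algebroid morphism restricts to
a homomorphism of isotropy Lie algebras.

At a zero of a section of a subbundle, the derivative of the section takes values
in the fibre of that subbundle. For $\xi,\zeta\in\mathfrak a$, the derivatives of
$\mu(\xi)$ and $\mu(\zeta)$ at $o$ therefore lie in $D_{u(o)}$ and are mutually
orthogonal. Since $\mu(\xi)=(u_*v_\xi,\nu_\xi)$ and $u^*\nu_\xi=\alpha_\xi$, their
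inner products equal those of the derivatives of $\psi_\xi$ and $\psi_\zeta$. The
derivative of $\psi_\xi$ in the direction $\partial_t$ is $(0,\md p_\xi)$. The one
of $\psi_\zeta$ in a direction $p\in\g^*$ is $(v_\zeta(p),\,p_\zeta\,\md t)$. Their
inner product is $p_{[\zeta,\xi]}$, and it must vanish for all $p$. So
$\mathfrak a$ is an abelian ideal of a semisimple Lie algebra, and
$\mathfrak a=0$. \eop

\section{Conclusion and Outlook}
Every standard gauging of a two-dimensional sigma model with Wess-Zumino term is
the pullback of the sigma model of a full Dirac structure. For general Lie
algebras, the Dirac structure can be chosen to be twisted Poisson, at the cost of
$\dim\g$ additional dimensions. For compact data, it can be chosen once and for all
to be the Cartan-Dirac structure on a product of special unitary groups. The
target, its metric, its 3-form and the gauging are then encoded in the embedding
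$(u,\pi)$. The Dirac-Rinehart sheaves of \cite{KSS} are needed only if one insists
on keeping the target, and Appendix A shows that they cannot be avoided in that
case.

As in \cite{KSS,CDJS}, these are identities between classical action functionals.
A solution of the restricted theory need not solve the field equations of the
ambient one, which is how a topological model can contain models with propagating
degrees of freedom. Our proof gives no useful bound on $N$ or on the denominator
of the level. We also have not determined which Riemannian models admit a
realization whose ambient metric is positive definite and has the conformal
coupling at the same time. Finally, it would be interesting to extend Lemma 1 to
the higher equivariant Chern forms, which would give a corresponding theorem for
Wess-Zumino terms in higher even dimensions.

\appendix
\section{Gaugings which lie in no Dirac structure}
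In Appendix A of \cite{KSS} it is shown that every regular small Dirac structure
extends to a full one, and it is asked whether the sheaf generated by the sections
$\psi_\xi$ always lies in a Dirac structure on $M$. The example in the proof of
Theorem 2 already shows that it does not. That model has $H=0$, however, and its
other gauging $\alpha=0$ does lie in the Dirac structure $TM$. One might thus
still hope that every gaugeable model has \emph{some} gauging with values in a
Dirac structure. This fails as well, for a topological reason.

\head{Proposition} \emph{Let $G$ be a compact connected Lie group of rank at least
two. There is a closed connected $G$-manifold $M$ with a closed 3-form $H$ which
admits a gauging, but such that for no gauging of $H$ do the sections $\psi_\xi$
lie in a small or full Dirac structure on $M$. For $G=T^2$ one can take
$\dim M=5$.}

\head{Proof} A small Dirac structure which contains all $\psi_\xi$ is
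$G$-invariant, by the first equation in \eqref{psi}. We will exclude all invariant
isotropic subbundles containing the $\psi_\xi$. We begin with $G=T^2$.

\emph{The example.} Let $T^2$ act on $M'=S^5\subset\CC^3$ by
$(z_1,z_2,z_3)\mapsto(t_1z_1,t_2z_2,t_1t_2z_3)$. Let $M''=S^3\times S^2$ with
$S^3=\{(z,w)\in\CC^2:|z|^2+|w|^2=1\}$, where the first circle multiplies $z$ and
the second one rotates $S^2$. Denote the generators of the two circles by $v_1$
and $v_2$, normalized such that $v_1=\partial_\vartheta$ on $M''$, where
$\vartheta=\arg z$. Choose a smooth function $b$ which vanishes on $[0,\frac12]$
and equals one near $1$. On $M''$, set
\be
\alpha_1=b(|w|^2)\,\md\arg w\, ,\qquad\alpha_2=0\, ,\qquad
H=\md\vartheta\wedge\md\alpha_1\, .
\ee
These forms are smooth, since $\alpha_1$ vanishes near $w=0$ and $\md\alpha_1$
vanishes near $z=0$, and they satisfy \eqref{gauging}. Remove a tubular
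neighborhood $T^2\times B^3$ of a free orbit from $M'$, and another one from the
region $|w|^2<\frac12$ of $M''$. Gluing the two complements equivariantly, we
obtain a closed connected $T^2$-manifold $M$ of dimension five. The forms extend
by zero to a 3-form with a gauging on $M$.

The point $x=(1,0,0)\in M'$ and the sphere
$S=S^3\times\{\text{north pole}\}\subset M''$ meet no free orbit, so they survive in
$M$. The disc $\Delta\subset S$ on which $z$ is real and non-negative is bounded by
the circle $C=\{z=0\}$, which consists of fixed points. The first circle sweeps
out $S$ from $\Delta$ exactly once. For any closed 3-form $H'$ with a gauging
$\alpha'$, we thus have
\be \label{period}
\int_SH'=\pm2\pi\int_\Delta\iota_{v_1}H'=\pm2\pi\oint_C\alpha'_1\, .
\ee
In particular, $\int_SH\neq0$. Now let $H'$ be any closed 3-form with
$\int_SH'\neq0$, let $\alpha'$ be any gauging of it, and suppose that an invariant
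isotropic subbundle $D\subset\TT M$ contains $\psi_i=(v_i,\alpha'_i)$ for $i=1,2$.

\emph{The dimension of $\rho(D)$ is odd everywhere.} We have
$T_xM=\R v_1\oplus\CC^2$. The second circle fixes $x$ and acts on $\CC^2$ by scalar
multiplication. The covector $\alpha'_2(x)$ vanishes on $\CC^2$ by invariance, and
on $v_1$ because $\iota_{v_1}\alpha'_2=-\iota_{v_2}\alpha'_1$ and $v_2(x)=0$. So
$\psi_2(x)=0$, and the derivative of $\psi_2$ at $x$ takes values in $D_x$. Its
vector part has image $\CC^2$. Together with $\psi_1(x)\in D_x$, this gives
$\rho(D_x)=T_xM$. Hence $D$ has rank five and is maximally isotropic.

The maximally isotropic subspaces of $\R^5\oplus(\R^5)^*$ form two connected
components, distinguished by the parity of the dimension of their projection to
$\R^5$. Since $M$ is connected, $\dim\rho(D_y)$ is odd for all $y\in M$.

\emph{The dimension of $\rho(D)$ is even somewhere.} By \eqref{period}, there is a
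point $y\in C$ at which $\alpha'_1$ does not vanish on $T_yC$. The space
$T_yM=T_yC\oplus\CC\oplus\CC$ is a sum of three inequivalent irreducible real
representations of $T^2$, so the invariant subspace $\rho(D_y)$ is a sum of some of
them. As $\psi_1(y)=(0,\alpha'_1(y))$ lies in the isotropic space $D_y$, the
covector $\alpha'_1(y)$ annihilates $\rho(D_y)$. Thus $T_yC$ does not occur in the
sum, and $\dim\rho(D_y)$ is even. This contradiction settles the case $G=T^2$.

\emph{General groups.} Choose a torus $T^2\subset G$, and let
$\widetilde M=G\times_{T^2}M$. Restriction to the fibre $M\subset\widetilde M$ is an
isomorphism $H_G^3(\widetilde M,\R)\cong H^3_{T^2}(M,\R)$. Let $\widetilde H$ be the
3-form part of a Cartan cocycle whose class corresponds to $[H+\alpha]$. Then
$\widetilde H$ admits a gauging and $\int_S\widetilde H\neq0$. Suppose that some
gauging of $\widetilde H$ lies in an invariant isotropic subbundle $\widetilde D$.
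Since the $G$-orbits are transverse to $M$, we have
$\rho(\widetilde D)+TM=T\widetilde M$ along $M$. So the elements
$(v,\beta)\in\widetilde D|_M$ with $v\in TM$ form a subbundle. On it, the map
$(v,\beta)\mapsto(v,\beta|_{TM})$ is injective: for an element $(0,\beta)$ of its
kernel, $\beta$ annihilates $TM$ and, by isotropy, also $\rho(\widetilde D)$. The
image is a $T^2$-invariant isotropic subbundle of $\TT M$ which contains the
sections of a gauging of $\widetilde H|_M$. This was excluded above. \eop

We leave open whether such an example exists for groups of rank one.

\end{document}
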